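\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\title{The two reducts of the generic semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the first-order reducts of the \emph{generic semilattice}, the Fra\"iss\'e limit of the finite meet-semilattices. Up to interdefinability there are only two: the semilattice itself and the pure set. Equivalently, its automorphism group is a maximal closed subgroup of the symmetric group.
\end{abstract}

\maketitle

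\section{Introduction}

Cameron~\cite{Cameron} showed that there are just three ways to forget some, but not all, of the order of the rationals: one may keep betweenness, the cyclic order, or the separation relation. The same question can be asked of any structure $\Delta$. A \emph{reduct} of $\Delta$ is obtained by equipping its domain with some of the relations that are first-order definable in $\Delta$ without parameters. Two reducts are \emph{interdefinable} if each defines the relations of the other, and a reduct is \emph{trivial} if it is definable from equality. If $\Delta$ is countable and $\omega$-categorical, then its reducts correspond, up to interdefinability, to the closed permutation groups containing $\Aut(\Delta)$ (see~\cite{Hodges}).

Complete lists of reducts are known for many relational structures, among them the random graph~\cite{Thomas}, the Henson digraphs~\cite{AK}, the random partial order~\cite{Poset}, and the existentially closed semilinear order~\cite{Tree}. Thomas~\cite{Thomas} conjectured that the list is finite for every homogeneous structure in a finite relational language. This was recently refuted by Carnevale, Feller, Karl and Pinsker~\cite{CFKP}.

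Much less is known when the language has function symbols. Bodor, Kalina and Szab\'o determined the reducts of the countably infinite vector space over the two-element field~\cite{BKS-vector}, and the functional reducts of the countable atomless Boolean algebra~\cite{BKS-Boolean}. Bodor, Cameron and Szab\'o~\cite{BCS} showed that a homogeneous structure in a finite language with functions can have infinitely many reducts. In the opposite direction, certain affine and projective groups are maximal among the proper closed subgroups of the symmetric group~\cite{BM,KS}.

In this article we settle the classification problem for the \emph{generic semilattice} $(S;\wedge)$, the countable homogeneous semilattice into which all finite semilattices embed. Its theory was studied by Albert and Burris~\cite{AB}, its automorphism group by Droste, Kuske and Truss~\cite{DKT}, and its Ramsey theory by Soki\'c~\cite{Sokic}. To our knowledge its reducts had not been determined, nor shown to be finite in number. We prove that \emph{every non-trivial reduct of $(S;\wedge)$ defines the meet operation}.

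There are two reasons to expect a longer list. First, the order of the rationals, the random partial order and the semilinear order of~\cite{Tree} all have proper non-trivial reducts. In the first two cases some of these come from cutting the order and reassembling the pieces. Since $(S;\leq)$ embeds every finite partial order, such operations cannot be excluded by finding a forbidden suborder in their image.

Second, $(S;\wedge)$ has a very large supply of definable relations. Its automorphism group has at least $2^{\binom{n}{\lfloor n/2\rfloor}}$ orbits on $n$-tuples for $n\geq 2$. In particular, it is not a reduct of any homogeneous structure in a finite relational language, and no bound on the arity of the relations to be examined is available in advance.

Our proof does not enumerate possible behaviors of permutations. It splits according to whether the group under consideration has algebraicity. If it does, we fix two elements and move a finite configuration into a position where a given permutation acts on it in a controlled way. This step plays the role of the canonization over constants of Bodirsky, Pinsker and Tsankov~\cite{BPT}, but a random choice of position replaces their use of a Ramsey theorem. If the group has no algebraicity, we show that it can pull apart the odd and the even elements of a chain. We compare this with the fact that a formula can alternate only boundedly often along a chain, an argument familiar from the study of the independence property (see~\cite{Simon}). Apart from basic facts on Fra\"iss\'e limits and $\omega$-categorical structures, the proof is self-contained.

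\vspace{.4cm}
\noindent{\bf Outline of the article.}
Section~\ref{sect:catalog} describes the orbits of the generic semilattice and states the result. Section~\ref{sect:overview} reduces it to two propositions, which are proved in Sections~\ref{sect:algebraic} and~\ref{sect:non-algebraic}. Section~\ref{sect:reducts} draws the consequences for definability.

\section{The Orbit Catalog}\label{sect:catalog}

A \emph{semilattice} is a set with an associative, commutative and idempotent operation $\wedge$. It is ordered by setting $x\leq y$ iff $x\wedge y=x$. There are no constants in the language. We write $\gen{A}$ for the subsemilattice generated by a set or tuple $A$, that is, the set of meets of its non-empty finite subsets. Thus $\gen{\emptyset}=\emptyset$, and $|\gen A|<2^{|A|}$ for finite $A$.

The finite semilattices form a Fra\"iss\'e class (see~\cite{DKT}). Its limit $(S;\wedge)$ is countably infinite and $\omega$-categorical, and has the following two properties.
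\begin{itemize}
\item \emph{Homogeneity:} every isomorphism between finite subsemilattices of $S$ extends to an automorphism of $S$.
\item \emph{Extension property:} if $B$ is a finite semilattice, then every embedding into $S$ of a possibly empty subsemilattice of $B$ extends to an embedding of $B$.
\end{itemize}
Throughout, $G:=\Aut(S;\wedge)$. For a permutation group $H$ on $S$ and a finite set or tuple $Z$, we write $H_Z$ for the pointwise stabilizer of $Z$. Tuples are indexed by finite sets and may have repeated entries. The restriction of $a\in S^I$ to $J\subseteq I$ is denoted by $a_J$, and $[N]:=\{1,\dots,N\}$.

\subsection{Closure systems}

\begin{defn}
A \emph{closure system} on a finite set $I$ is a family $\C$ of subsets of $I$ that contains $\emptyset$ and $I$ and is closed under intersections. Its \emph{trace} on $J\subseteq I$ is the closure system $\C|J:=\{E\cap J \mid E\in\C\}$.

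For an $I$-tuple $a$ in any semilattice, let $\C(a)$ consist of $\emptyset$ and all non-empty $E\subseteq I$ such that $\bigwedge_{j\in E}a_j\leq a_i$ implies $i\in E$.
\end{defn}

This is a closure system. It contains the set $\{i\mid s\leq a_i\}$ for every element $s$ of the semilattice. It follows that $\C(a_J)=\C(a)|J$, and that for non-empty $J\subseteq I$ and $i\in I$,
\begin{equation}\label{eq:implication}
\bigwedge_{j\in J}a_j\leq a_i\quad\Longleftrightarrow\quad\text{every member of $\C(a)$ that includes $J$ contains $i$.}
\end{equation}
No other closure system on $I$ satisfies~\eqref{eq:implication}, since a set belongs to a closure system iff it is the intersection of the members that include it.

Every closure system $\C$ comes from a tuple. Indeed, let $(F_\omega)_{\omega\in\Omega}$ be a finite list of members of $\C$ in which each member occurs at least once. In the semilattice $(2^\Omega;\cap)$ put
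\begin{equation}\label{eq:sets}
e_i:=\{\omega\in\Omega\mid i\in F_\omega\}\qquad (i\in I).
\end{equation}
Then $\C(e)=\C$ by~\eqref{eq:implication}.

\begin{lem}\label{lem:orbits}
Let $I$ be finite and $J\subseteq I$.
\begin{enumerate}
\item Tuples $a,b\in S^I$ lie in the same $G$-orbit iff $\C(a)=\C(b)$.
\item If $\C$ is a closure system on $I$, then every $a\in S^J$ with $\C(a)=\C|J$ extends to some $b\in S^I$ with $\C(b)=\C$.
\end{enumerate}
\end{lem}
\begin{proof}
The inequalities in~\eqref{eq:implication} determine which meets of entries of $a$ are equal. Hence $\C(a)=\C(b)$ iff $a_i\mapsto b_i$ extends to an isomorphism $\gen a\to\gen b$, and (1) follows from homogeneity. For (2), take $e$ as in~\eqref{eq:sets}. The map $e_j\mapsto a_j$, for $j\in J$, extends to an embedding of $\gen{e_J}$ into $S$, and then to an embedding of $2^\Omega$. Let $b$ be the image of $e$.
\end{proof}

For $n\geq 2$ and $k=\lfloor n/2\rfloor$, any family of $k$-element subsets of $[n]$ becomes a closure system when we add $[n]$ and all sets with fewer than $k$ elements. This gives the lower bound on the number of orbits stated in the introduction.

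\begin{lem}\label{lem:generated}
Let $a\in S^I$, $J\subseteq I$ and $i\in I$. Then $a_i\notin\gen{a_J}$ iff there are $E,E'\in\C(a)$ such that $E\cap J=E'\cap J$, $i\notin E$ and $i\in E'$.
\end{lem}
\begin{proof}
If $a_i=\bigwedge_{j\in L}a_j$ for a non-empty $L\subseteq J$, then a member of $\C(a)$ contains $i$ iff it includes $L$. So there are no such $E,E'$.

Suppose that $a_i\notin\gen{a_J}$. Put $E':=\{k\mid a_i\leq a_k\}$ and $L:=E'\cap J$. If $L$ is empty, take $E:=\emptyset$. Otherwise $s:=\bigwedge_{j\in L}a_j$ is strictly above $a_i$, and we take $E:=\{k\mid s\leq a_k\}$. In both cases $L\subseteq E\subseteq E'\setminus\{i\}$.
\end{proof}

\subsection{Two extension lemmas}

The first lemma chooses parameters that distinguish a prescribed part of a sequence from the rest. A set $U\subseteq[N]$ is an \emph{up-set} for $a\in S^N$ if $n\in U$ and $a_n\leq a_m$ imply $m\in U$.

\begin{lem}\label{lem:parameters}
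Let $\C\subseteq\C'$ be closure systems on $I$, and let $i\in I$. Assume that
\begin{itemize}
\item there is $E_0\in\C$ with $i\notin E_0$ and $E_0\cup\{i\}\in\C$;
\item every $F\in\C'\setminus\C$ satisfies $i\in F$ and $F\setminus\{i\}\in\C$.
\end{itemize}
Let $a\in S^N$, and let $U$ be an up-set for $a$. Then there is $p\in S^{I\setminus\{i\}}$ such that, with $a_n$ placed at the index $i$, we have $\C(p,a_n)=\C'$ for $n\in U$ and $\C(p,a_n)=\C$ for $n\notin U$.
\end{lem}
\begin{proof}
Put $\C_n:=\C'$ for $n\in U$, and $\C_n:=\C$ otherwise. On the disjoint union of $I\setminus\{i\}$ and $[N]$, let $\D$ consist of the sets $E\cup D$, where $E\subseteq I\setminus\{i\}$ and $D\in\C(a)$, such that
\[
E\cup\{i\}\in\C_n\ \text{ for all } n\in D,\qquad E\in\C_n\ \text{ for all } n\in[N]\setminus D.
\]
This is a closure system. Its trace on $[N]$ is $\C(a)$, because $E_0\cup D\in\D$ for all $D\in\C(a)$.

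Fix $n$, and identify $n$ with $i$. The trace of $\D$ on $(I\setminus\{i\})\cup\{n\}$ is contained in $\C_n$ by definition. Conversely, every $F\in\C_n$ is the trace of a member $(F\setminus\{i\})\cup D$ of $\D$:
\begin{itemize}
\item if $F\in\C$ and $i\notin F$, take $D=\emptyset$;
\item if $F\in\C$ and $i\in F$, take $D=[N]$;
\item if $F\notin\C$, then $n\in U$, and we take $D=\{m\mid a_n\leq a_m\}\subseteq U$.
\end{itemize}
Now apply Lemma~\ref{lem:orbits}(2) to $a$ and $\D$.
\end{proof}

\begin{cor}\label{cor:acl}
If $A\subseteq S$ is finite and $u\notin\gen A$, then the $G_A$-orbit of $u$ is infinite.
\end{cor}
\begin{proof}
Regard $A$ as a tuple and put $\C=\C':=\C(A,u)$. By Lemma~\ref{lem:generated}, we may apply Lemma~\ref{lem:parameters} at the index of $u$, for any $N$ distinct elements $a_1,\dots,a_N$. An automorphism that sends the resulting tuple $p$ to $A$ sends all $a_n$ into the $G_A$-orbit of $u$.
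\end{proof}

\begin{lem}\label{lem:between}
Let $A\subseteq S$ be finite and let $p<q$. There is $r\in S\setminus A$ with $p<r<q$ such that for all $c\in A$,
\[
c\leq r\ \Rightarrow\ c\leq p\qquad\text{and}\qquad r\leq c\ \Rightarrow\ q\leq c.
\]
\end{lem}
\begin{proof}
Let $B:=\gen{A,p,q}$, and let $*$ be a new symbol. For $b\in B$, let $\varphi(b)$ be the set $\{b'\in B\mid b'\leq b\}$, with $*$ added if $b\geq q$. Then $\varphi$ embeds $B$ into $(2^{B\cup\{*\}};\cap)$. The set $\varphi(p)\cup\{*\}$ has the required properties over $\varphi[B]$. Use the extension property to realize it in $S$.
\end{proof}

\subsection{The result}

A permutation group is \emph{highly transitive} if it is transitive on injective $n$-tuples for every $n\geq 1$.

\begin{thm}\label{thm:main}
Every permutation group on $S$ that properly contains $\Aut(S;\wedge)$ is highly transitive. Consequently, the generic semilattice has exactly two reducts up to interdefinability.
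\end{thm}

\section{Overview of the Proof}\label{sect:overview}

\begin{defn}
A permutation group $H$ on $S$ has \emph{algebraicity} if there are a finite $Z\subseteq S$ and $u\in S\setminus Z$ such that the $H_Z$-orbit of $u$ is finite.
\end{defn}

The group $G$ has algebraicity, since the stabilizer of two incomparable elements fixes their meet. We show that no larger group does.

\begin{prop}\label{prop:algebraic}
If a permutation group $H\supseteq G$ has algebraicity, then $H=G$.
\end{prop}

\begin{prop}\label{prop:non-algebraic}
If a permutation group $H\supseteq G$ has no algebraicity, then $H$ is highly transitive.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from the two propositions. A highly transitive group is dense in $\Sym(S)$, so the only closed groups containing $G$ are $G$ and $\Sym(S)$. These are distinct, and $\omega$-categoricity gives the second statement.
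\end{proof}

The difficulty in Proposition~\ref{prop:algebraic} is the following. If $u$ has a finite $H_Z$-orbit and $h\in H$, then $h(u)$ is the meet of some subset of $h[Z]$, but this subset may depend on $h$. So algebraicity does not directly show that any particular inequality is preserved. In Section~\ref{sect:algebraic} we first obtain preservation for suitable random pairs. We then reach an arbitrary pair $x<y$ by surrounding it with random pairs.

For Proposition~\ref{prop:non-algebraic}, we add sets to the closure system of a tuple one at a time, until the full power set is reached. If some step changed the $H$-orbit, Lemma~\ref{lem:parameters} would give parameters distinguishing any up-set of any sequence from its complement. In Section~\ref{sect:non-algebraic} we show that this is impossible for certain images of chains.

\section{The Algebraic Case}\label{sect:algebraic}

\subsection{Random copies}

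The next lemma moves a configuration, keeping a prescribed part fixed, to a position where a given permutation creates no accidental meets.

\begin{lem}\label{lem:random}
Let $h$ be any permutation of $S$, let $a\in S^I$, and let $K\subseteq I$. There is a tuple $b$ in the $G_{a_K}$-orbit of $a$ such that for all $i\in I$ and $J\subseteq I$,
\[
a_i\notin\gen{a_{J\cup K}}\quad\Longrightarrow\quad h(b_i)\notin\gen{h(b_J)}.
\]
\end{lem}
\begin{proof}
Put $\C:=\C(a)$. For $N\geq 1$, let $\Omega:=(\C|K)\times[N]$, and for $k\in K$ let $e_k:=\{(E,n)\in\Omega\mid k\in E\}$. This tuple has closure system $\C|K=\C(a_K)$. As in Lemma~\ref{lem:orbits}, there is an embedding $\iota\colon(2^\Omega;\cap)\to S$ with $\iota(e_k)=a_k$ for all $k\in K$. Fix such an embedding.

Independently for each $\omega=(E,n)\in\Omega$, choose $F_\omega$ uniformly at random from the members of $\C$ whose intersection with $K$ is $E$. Define $e_i$ for all $i\in I$ by~\eqref{eq:sets}; on $K$ this agrees with the previous definition. Put $b_i:=\iota(e_i)$. Then $b_K=a_K$. With probability tending to $1$ as $N\to\infty$, every member of $\C$ occurs among the $F_\omega$. In that event $\C(b)=\C$, so $b$ lies in the $G_{a_K}$-orbit of $a$.

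Now fix $i$ and $J$ with $a_i\notin\gen{a_{J\cup K}}$. By Lemma~\ref{lem:generated}, there are two members of $\C$ that have the same intersection $T$ with $J\cup K$, and of which exactly one contains $i$. Condition on the sets $F_\omega\cap(J\cup K)$ for all $\omega$. They determine $b_J$, and hence the set
\[
X:=h^{-1}[\gen{h(b_J)}],
\]
which has fewer than $2^{|J|}$ elements. They also determine the number $m$ of those $\omega$ for which $F_\omega\cap(J\cup K)=T$.

After conditioning, the $F_\omega$ are still independent, and each is uniform among the members of $\C$ with the given intersection with $J\cup K$. For each of the $m$ indices just counted, both $i\in F_\omega$ and $i\notin F_\omega$ have probability at least $1/|\C|$. Since $\iota$ is injective, the conditional probability that $b_i\in X$ is therefore at most
\[
2^{|J|}\,(1-1/|\C|)^m.
\]
Before conditioning, each of the $N$ indices $(T\cap K,n)$ contributes to $m$ independently, with probability at least $1/|\C|$. So $m$ tends to infinity in probability, and the probability that $b_i\in X$ tends to $0$.

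There are finitely many pairs $(i,J)$. Hence for large $N$ some outcome satisfies all requirements.
\end{proof}

\subsection{Pinning an element}

For the rest of this section, let $H\supseteq G$ have algebraicity. Choose a finite set $Z$ of least size for which some $u\notin Z$ has a finite $H_Z$-orbit. Since $G$ is transitive, $Z$ is non-empty. List it as $(C,v)$, where $C$ is a tuple and $v$ is an element. By minimality, the $H_C$-orbit of $u$ is infinite. After applying an element of $H_C$ to $u$ and $v$, we may therefore assume that $u\notin\gen C$. We fix this choice of $(C,v,u)$.

\begin{defn}
A tuple $Z$ \emph{pins} an element $p$ if $(Z,p)$ lies in the $G$-orbit of $(C,v,u)$.
\end{defn}

Note that $p$ is then not an entry of $Z$.

\begin{lem}\label{lem:pins}
If $Z$ pins $p$ and $h\in H$, then $h(p)\in\gen{h(Z)}$. In particular, $u\in\gen{C,v}$ and $u<v$.
\end{lem}
\begin{proof}
The tuple $(h(Z),h(p))$ lies in the $H$-orbit of $(C,v,u)$. So $h(p)$ has a finite orbit under $H_{h(Z)}$, and hence under $G_{h(Z)}$. Corollary~\ref{cor:acl} gives the first claim. Thus $u$ is a meet of entries of $(C,v)$. This meet involves $v$ because $u\notin\gen C$, and we have $u\neq v$.
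\end{proof}

\begin{defn}
Let $x<y$. A pair $p<q$ of elements of $S\setminus\{x,y\}$ is \emph{direct over $x,y$} if there is no $c\in\{x,y\}$ with $p<c<q$.
\end{defn}

\begin{lem}\label{lem:direct}
Let $p<q$ be direct over $x,y$. Then there is a tuple $C'$ such that $(C',q)$ pins $p$ and $p\notin\gen{C',x,y}$.
\end{lem}
\begin{proof}
Let $J$ be the index set of $C$, and use the letters $x,y,p,q$ as four further indices. Let $\C_1$ be the closure system of $(C,v,u)$ on $J\cup\{q,p\}$, where $v$ has index $q$ and $u$ has index $p$. Let $\C_2$ be the closure system of $(x,y,q,p)$. Both have the trace $\{\emptyset,\{q\},\{p,q\}\}$ on their common indices. Hence
\[
\D:=\{E_1\cup E_2\mid E_1\in\C_1,\ E_2\in\C_2,\ E_1\cap\{p,q\}=E_2\cap\{p,q\}\}
\]
is a closure system with traces $\C_1$ and $\C_2$. By Lemma~\ref{lem:orbits}, there is $C'$ with $\C(C',x,y,q,p)=\D$, and $(C',q)$ pins $p$.

Since $u\notin\gen C$, Lemma~\ref{lem:generated} gives $E_1,E_1'\in\C_1$ that agree on $J$, with $p\notin E_1$ and $p\in E_1'$. We have $q\in E_1'$ because $u<v$. We have $q\notin E_1$, since otherwise the same lemma would give $u\notin\gen{C,v}$.

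Let $E_2'\in\C_2$ consist of those of $x,y,q,p$ that are $\geq p$. If neither $x$ nor $y$ is above $p$, let $E_2:=\emptyset$. Otherwise let $c$ be the least element of $\{x,y\}$ above $p$, and let $E_2\in\C_2$ consist of those of $x,y,q,p$ that are $\geq c$. Then $E_2$ and $E_2'$ agree on $\{x,y\}$. The set $E_2'$ contains both $p$ and $q$, and $E_2$ contains neither, because the pair is direct.

Thus $E_1\cup E_2$ and $E_1'\cup E_2'$ belong to $\D$, agree on $J\cup\{x,y\}$, and differ at $p$. By Lemma~\ref{lem:generated}, $p\notin\gen{C',x,y}$.
\end{proof}

\subsection{Recovering the order}

\begin{proof}[Proof of Proposition~\ref{prop:algebraic}]
Let $h\in H$ and $x<y$. We show that $h(x)\leq h(y)$. We begin by making finitely many choices.

\smallskip
\emph{Step 1.} Choose a tuple $Z$ that pins $y$ and whose entries are all strictly above $x$. To obtain it, adjoin a new least element to $\gen{C,v}$, and embed the result into $S$ so that the new element goes to $x$ and $u$ goes to $y$. The entries of $Z$ lie outside $\{x,y\}$.

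\smallskip
\emph{Step 2.} For each entry $q$ of $Z$, choose a tuple $Z_q$ that pins $x$ and whose entries are strictly below $q$ and lie outside $\{x,y\}$. To obtain it, use Lemma~\ref{lem:between} to find $q'$ with $x<q'<q$ and $y\not\leq q'$. Then adjoin a new greatest element to $\gen{C,v}$, and embed the result so that the new element goes to $q'$ and $u$ goes to $x$.

\smallskip
\emph{Step 3.} For each entry $q$ of $Z$ and each entry $p$ of $Z_q$, apply Lemma~\ref{lem:between} with $A=\{x,y\}$. This gives $r$ such that both $p<r$ and $r<q$ are direct over $x,y$. Call these two pairs \emph{selected}.

\smallskip
\emph{Step 4.} For each selected pair $s<t$, use Lemma~\ref{lem:direct} to choose $C_{s,t}$ such that $(C_{s,t},t)$ pins $s$ and $s\notin\gen{C_{s,t},x,y}$.

\smallskip
Collect $x$, $y$ and all chosen elements in one tuple, and apply Lemma~\ref{lem:random} to $h$, with $K$ consisting of the indices of $x$ and $y$. All properties in Steps 1--4 are invariant under $G_{x,y}$. So we may assume in addition that
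\[
h(s)\notin\gen{h(C_{s,t})}\qquad\text{for every selected pair } s<t.
\]
By Lemma~\ref{lem:pins}, $h(s)$ is a meet of entries of $(h(C_{s,t}),h(t))$. This meet must involve $h(t)$, so $h(s)\leq h(t)$ for every selected pair. By Step~3, it follows that $h(p)\leq h(q)$ for every entry $q$ of $Z$ and every entry $p$ of $Z_q$.

Fix an entry $q$ of $Z$. Since $Z_q$ pins $x$, Lemma~\ref{lem:pins} gives $h(x)\in\gen{h(Z_q)}$. So $h(x)\leq h(p)$ for some entry $p$ of $Z_q$, and hence $h(x)\leq h(q)$. Thus $h(x)$ is a lower bound of all entries of $h(Z)$. As $Z$ pins $y$, the element $h(y)$ is a meet of some of these entries. Therefore $h(x)\leq h(y)$.

The same argument applies to $h^{-1}$, so $h$ is an automorphism of $(S;\leq)$. It therefore preserves greatest lower bounds, and $h\in G$.
\end{proof}

\section{The Non-Algebraic Case}\label{sect:non-algebraic}

In this section $H\supseteq G$ is a permutation group with no algebraicity.

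\subsection{Chains}

By homogeneity, any two strictly increasing tuples of the same length lie in the same $G$-orbit.

\begin{lem}\label{lem:alternation}
Let $p\in S^m$ and $c_0<\dots<c_M$. There are at most $(m+1)2^m$ indices $j<M$ for which $(p,c_j)$ and $(p,c_{j+1})$ lie in different $G$-orbits.
\end{lem}
\begin{proof}
By~\eqref{eq:implication} and Lemma~\ref{lem:orbits}, the orbit of $(p,c)$ is determined by $p$ together with the truth values of
\[
c\wedge\bigwedge_{l\in L}p_l\leq p_k\quad(L\subseteq[m],\ k\in[m])
\qquad\text{and}\qquad
\bigwedge_{l\in L}p_l\leq c\quad(\emptyset\neq L\subseteq[m]).
\]
For $L=\emptyset$ the first inequality is read as $c\leq p_k$. There are at most $(m+1)2^m$ such inequalities, and each changes its truth value at most once as $c$ increases along a chain.
\end{proof}

\begin{lem}\label{lem:zigzag}
For every chain $c_0<c_1<\dots<c_{2N}$ there is $h\in H$ such that either the odd indices or the even indices form an up-set for $(h(c_0),\dots,h(c_{2N}))$.
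\end{lem}
\begin{proof}
We distinguish three cases.

\smallskip
\emph{Case 1. For all $x<t$ and all finite $Z\not\ni x$, the $H_Z$-orbit of $x$ contains an element that is not $\leq t$.}
Starting from $(c_0,\dots,c_{2N})$, we replace the entries with odd index one after another. When we reach $c_i$, we apply the assumption with $x=c_i$, with $t=c_{2N}$, and with $Z$ the set of all other current entries. We replace $c_i$ by the element so obtained. Each step stays within the $H$-orbit of the original tuple, so the entries remain distinct. In the final tuple the even entries are unchanged, and no odd entry is below $c_{2N}$. So no odd entry is below an even one, and the odd indices form an up-set.

\smallskip
\emph{Case 2. For all $w<x$ and all finite $Z\not\ni x$, the $H_Z$-orbit of $x$ contains an element that is not $\geq w$.}
Proceed in the same way with $w=c_0$. In the final tuple no odd entry is above $c_0$. So no even entry is below an odd one, and the even indices form an up-set.

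\smallskip
\emph{Case 3. Neither of the above holds.}
Recall that $G$ is transitive on increasing pairs. As Case~1 fails, for \emph{every} pair $x<t$ there is a finite $Z\not\ni x$ such that all elements of the $H_Z$-orbit of $x$ are $\leq t$. As Case~2 fails, the corresponding statement holds for every pair $w<x$. By the extension property, each $x$ can be written as $t\wedge t'$ with $t,t'>x$. Taking the union of the sets obtained for $w$, $t$ and $t'$, we conclude:
\begin{equation}\label{eq:trapped}
\text{for all $w<x$ there is a finite $Z_0\not\ni x$ such that $w\leq h(x)\leq x$ for all $h\in H_{Z_0}$.}
\end{equation}

Consider any chain $d_0<\dots<d_M$ and any $i$ with $1\leq i<M$. Put $w:=d_{i-1}$ and $x:=d_{i+1}$, take $Z_0$ from~\eqref{eq:trapped}, and let
\[
Z:=Z_0\cup\{d_j\mid j\neq i,i+1\}.
\]
Since $x\notin Z$, the $H_Z$-orbit $O$ of $x$ is infinite and disjoint from $Z$. So all elements of $O\setminus\{x\}$ lie strictly between $w$ and $x$. Choose $z\in O\setminus\{x\}$ and $h\in H_Z$ with $h(z)=x$. Then $z':=h(x)$ also lies in $O\setminus\{x\}$, and $h$ maps
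\[
(d_0,\dots,d_{i-1},z,x,d_{i+2},\dots,d_M)\quad\text{to}\quad(d_0,\dots,d_{i-1},x,z',d_{i+2},\dots,d_M).
\]
The first tuple is strictly increasing, and the second becomes so when $x$ and $z'$ are exchanged. Composing $h$ on both sides with elements of $G$, we obtain an element of $H$ that exchanges $d_i$ and $d_{i+1}$ and fixes the other $d_j$.

It follows that $H$ induces all permutations of $\{d_1,\dots,d_M\}$. Apply this to the given chain, extended by one element below $c_0$, and choose a permutation that sends the elements with odd index to the top of the chain.
\end{proof}

\subsection{Irredundant tuples}

\begin{defn}
A tuple $a\in S^n$ is \emph{irredundant} if $a_i\notin\gen{a_{[n]\setminus\{i\}}}$ for every $i\in[n]$. It is \emph{free} if $\C(a)=2^{[n]}$.
\end{defn}

By Lemma~\ref{lem:generated}, $a$ is irredundant iff for every $i$ there is $E\in\C(a)$ with $i\notin E$ and $E\cup\{i\}\in\C(a)$. This condition is preserved when the closure system is enlarged. The free $n$-tuples form a single $G$-orbit, and the entries of a free tuple are pairwise incomparable.

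\begin{lem}\label{lem:free}
The $H$-orbit of every irredundant tuple contains a free tuple.
\end{lem}
\begin{proof}
Let $a\in S^n$ be irredundant and not free, and put $\C:=\C(a)$. Choose an inclusion-minimal set $F\subseteq[n]$ outside $\C$. All proper subsets of $F$ belong to $\C$, so $\C':=\C\cup\{F\}$ is a closure system. The tuples with closure system $\C'$ are irredundant. By induction on $2^n-|\C|$, it suffices to show that they lie in the $H$-orbit of $a$.

The set $F$ is non-empty; pick $i\in F$. Then $\C$, $\C'$ and $i$ satisfy the assumptions of Lemma~\ref{lem:parameters}. Take a chain $c_0<\dots<c_{2N}$ with $2N>n2^{n-1}$, and let $h\in H$ be given by Lemma~\ref{lem:zigzag}. By Lemma~\ref{lem:parameters}, there is an $(n-1)$-tuple $p$ such that the closure systems of
\[
(p,h(c_0)),\ (p,h(c_1)),\ \dots,\ (p,h(c_{2N}))
\]
alternate between $\C$ and $\C'$.

By Lemma~\ref{lem:alternation}, there is $j$ such that $(h^{-1}(p),c_j)$ and $(h^{-1}(p),c_{j+1})$ lie in the same $G$-orbit. So $(p,h(c_j))$ and $(p,h(c_{j+1}))$ lie in the same $H$-orbit. One of them has closure system $\C$ and the other has $\C'$. The claim follows from Lemma~\ref{lem:orbits}(1).
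\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:non-algebraic}]
We show by induction on $n$ that $H$ maps every injective $n$-tuple $a$ to a free tuple. For $n=1$ every tuple is free. Let $n>1$. By induction we may assume that $a':=(a_1,\dots,a_{n-1})$ is free. The $H_{a'}$-orbit of $a_n$ is infinite and $\gen{a'}$ is finite, so we may also assume that $a_n\notin\gen{a'}$.

Then $a$ is irredundant. Indeed, suppose that some $a_i$ with $i<n$ were a meet of other entries. These entries would all be above $a_i$. Since the entries of $a'$ are pairwise incomparable, the meet would involve $a_n$ alone, giving $a_i=a_n$. This contradicts injectivity. Lemma~\ref{lem:free} now completes the induction.
\end{proof}

\section{The Two Reducts}\label{sect:reducts}

The proof of Theorem~\ref{thm:main} is complete. We restate it in terms of definitions.

\begin{cor}\label{cor:definable}
Let $R$ be a relation of any arity that is first-order definable in $(S;\wedge)$ without parameters. Then either $R$ is definable from equality, or $\wedge$ is first-order definable in $(S;R)$ without parameters.
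\end{cor}
\begin{proof}
The closed group $\Aut(S;R)$ contains $G$, so it equals $\Sym(S)$ or $G$. In a countable $\omega$-categorical structure, a relation is definable without parameters iff it is preserved by all automorphisms~\cite{Hodges}. Apply this to $(S;=)$ in the first case, and to $(S;R)$ in the second.
\end{proof}

\begin{cor}
There is an algorithm that, given two reducts $\Gamma_1,\Gamma_2$ of $(S;\wedge)$ by finite lists of quantifier-free formulas, decides whether $\Gamma_1$ is a reduct of $\Gamma_2$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:definable}, the answer is positive iff $\Gamma_1$ is trivial or $\Gamma_2$ is not. An $n$-ary relation is definable from equality iff membership in it depends only on which entries of a tuple are equal. By Lemma~\ref{lem:orbits}, this can be tested by evaluating its defining formula on one tuple of the form~\eqref{eq:sets} for each of the finitely many closure systems on $[n]$.
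\end{proof}

\end{document}
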